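\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Near-Optimal Bounds for Cardinality Constrained Multiple Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
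In {\sc Cardinality Constrained Multiple Knapsack} (CMK), items with weights and values are packed into $m$ bins, each of which limits both the total weight and the number of its items. For identical bins, Doron-Arad, Kulik and Shachnai analyzed \emph{iterative randomized rounding}, which alternates between solving the configuration LP and sampling bins from its solution. They proved a ratio of $1-\eps$ when $m$ is doubly exponential in a power of $1/\eps$. From this they derived a randomized efficient polynomial time approximation scheme (EPTAS) with triply exponential dependence on $1/\eps$.

We improve both results to near-optimal ones. First, iterative randomized rounding attains the ratio $1-O(\log^4 m/m)$ for every $m$, so $O(\eps^{-1}\log^4\eps^{-1})$ bins suffice. Known hardness results show that $O(1/\eps)$ bins do not suffice for any efficient algorithm. Second, we give a \emph{deterministic} EPTAS with running time $2^{O(\eps^{-1}\log\eps^{-1}\log\log\eps^{-1})}+|\cI|^{O(1)}$, in which \emph{every bin may have its own capacity and its own cardinality bound}. The Exponential Time Hypothesis excludes the exponent $o(1/\eps)$ already for two identical bins.
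\end{abstract}

\section{Introduction}

In a {\sc separable assignment problem} (SAP), each bin comes with a family of item sets that it can hold, called its configurations, and we seek an assignment of maximum value. Fleischer et al.~\cite{FGMS} solve the configuration LP and draw one configuration per bin. This gives the ratio $1-1/e$ whenever the single bin problem has a fully polynomial approximation scheme (FPTAS).

Doron-Arad, Kulik and Shachnai~\cite{DKS} showed that much more can be gained by solving the LP again after each batch of samples. Their case study is {\sc Cardinality Constrained Multiple Knapsack} (CMK). Here items have weights and values, and a bin $b$ holds at most $k_b$ items of total weight at most $W_b$. They consider \emph{uniform} instances, in which all $m$ bins are identical. For batches of $\delta m$ bins they prove the ratio $1-300\sqrt{\delta}$, provided that $m>\exp(\exp(\delta^{-30}))$. Instances with fewer bins are solved by enumeration. The result is a randomized EPTAS whose running time is triply exponential in a power of $1/\eps$. This leads to the two questions that we study.

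\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\centering
How many bins does iterative randomized rounding really need?\\
How fast can CMK be approximated, and must the bins be identical?}}

\subsection{Related Work}

{\sc Multiple Knapsack} is CMK without cardinality bounds. Chekuri and Khanna~\cite{CK} gave a polynomial time approximation scheme for arbitrary capacities. Jansen~\cite{J10,J12} gave an EPTAS, with running time $2^{O(\eps^{-1}\log^4\eps^{-1})}+|\cI|^{O(1)}$ in~\cite{J12}. Chen et al.~\cite{CJLZ} gave an EPTAS for makespan minimization with machine-dependent cardinality bounds, where the approximation is in the load rather than in the packed value. We are not aware of an earlier EPTAS for CMK with non-identical bins.

Iterative randomized rounding of configuration LPs is due to Kulik, Mnich and Shachnai~\cite{KMS}, who showed, among other results, that it is an asymptotic FPTAS for bin packing. Polylogarithmic additive guarantees for bin packing are known through other roundings. Karmarkar and Karp~\cite{KK} use grouping and basic solutions, and Hoberg and Rothvoss~\cite{HR} use discrepancy to lose only $O(\log\OPT)$ bins. Every constant additive guarantee was recently shown to be NP-hard~\cite{OAI}; see also~\cite{D26}.

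\subsection{Our Results}

Our first result concerns the algorithm of~\cite{DKS}, with the batch size $q$ as a parameter. Let $\LP(I,m)\ge\OPT$ denote the value of the configuration LP.

\begin{theorem}\label{thm:irr}
For every uniform CMK instance and every $q\in\{1,\dots,m\}$, the value $V$ returned by iterative randomized rounding (Algorithm~\ref{alg:irr}) satisfies
\[
\E[V]\ \ge\ \left(1-O\!\left(\frac{(q+\log^3 m)\log(2m/q)}{m}\right)\right)\LP(I,m).
\]
In particular, there is a constant $c$ such that, with $q=1$, the algorithm runs in time $|\cI|^{O(1)}$ and is a randomized $(1-\eps)$-approximation whenever $m\ge c\,\eps^{-1}\log^4\eps^{-1}$.
\end{theorem}

Thus plain sampling, from arbitrary near-optimal LP solutions and without grouping any items, loses the value of only $O(\log^4m)$ average bins. Our second result covers all instances.

\begin{theorem}\label{thm:main}
There is a deterministic $(1-\eps)$-approximation for CMK with arbitrary capacities and arbitrary cardinality bounds that runs in time $2^{O(\eps^{-1}\log\eps^{-1}\log\log\eps^{-1})}+|\cI|^{O(1)}$.
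\end{theorem}

The next proposition shows how much room is left. Its first two parts are direct consequences of~\cite{OAI} and~\cite{JLL}.

\begin{proposition}\label{prop:lower}
The following hold for uniform CMK.
\begin{enumerate}
\item[(a)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no constant $c$ for which a randomized $(1-\eps)$-approximation handles all instances with $m\ge c/\eps$ in time $(|\cI|/\eps)^{O(1)}$.
\item[(b)] Under the Exponential Time Hypothesis (ETH), no deterministic $(1-\eps)$-approximation runs in time $2^{o(1/\eps)}|\cI|^{O(1)}$, even for $m=2$.
\item[(c)] If $q$ divides $m$, then Algorithm~\ref{alg:irr} can have $\E[V]\le\bigl(1-\frac{(q-1)\ln(m/q)}{3m}\bigr)\OPT$.
\end{enumerate}
\end{proposition}

So the number of bins in Theorem~\ref{thm:irr} and the exponent in Theorem~\ref{thm:main} are optimal up to factors polylogarithmic in $1/\eps$. The bound of Theorem~\ref{thm:irr} is tight up to a constant when $\log^3m\le q\le m/2$ and $q$ divides $m$. We do not remove the remaining logarithms. In particular, it is open whether Theorem~\ref{thm:main} holds with exponent $O(1/\eps)$.

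\subsection{Technical Overview}

\paragraph{Iterative Rounding.}
The analysis in~\cite{DKS} follows what survives of a fixed optimal solution. We follow dual solutions instead. Each of them bounds the total value that can still be reached, and sampling a configuration lowers this bound by its reduced cost, which we call its \emph{regret}. With $\ell$ bins left, the expected regret is essentially at most $1/\ell$ times the distance of the dual solution from optimality. Hence, while a small constant fraction of the bins is filled, each dual solution is expected to use up only a small part of that distance.

It therefore suffices to bound the total regret \emph{up to a constant factor}, simultaneously for all relevant dual solutions. Such a bound has no $\sqrt m$ term. Its additive error depends only on how many dual solutions can be told apart at each scale of regret, and we show that the error is $O(\log^3m)$.

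\paragraph{Arbitrary Bins.}
Rounding a basic solution of the configuration LP loses $\poly(1/\eps)$ items. This is harmless if many more slots for heavier items have been fixed in advance. We find such slots in $\poly(1/\eps)$ \emph{core} bins by dynamic programming. The difficulty is that the slots must leave suitable room for light items, while capacities and cardinality bounds can range over many unrelated scales. We describe this room by one concave function. After a few bins are emptied and $O(1/\eps)$ others are treated separately, $O(\eps^{-1}\log\eps^{-1})$ values of this function determine it accurately enough.

\paragraph{Technical Contribution.}
The main new ingredients are the dual analysis of the iterative process and the short description of the residual room. Several of our tools have earlier sources. Small families of dual solutions underlie the subset oblivious algorithms of~\cite{BCS}, and union bounds over dual prices are used for online packing LPs~\cite{AWY,MR}. Multiplicative deviation bounds for nonnegative losses are familiar in learning theory~\cite{SST}. The EPTAS uses grouping~\cite{FL,KK}, trimming~\cite{IK}, and the practice of guessing value classes and emptying cheap bins~\cite{CK,J10}.

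\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} states the rounding algorithm and the main lemmas behind Theorem~\ref{thm:irr}, which are proved in Sections~\ref{sec:analysis} and~\ref{sec:prices}. Section~\ref{sec:eptas} proves Theorem~\ref{thm:main} and can be read independently of those three sections. Appendix~\ref{sec:lower} proves Proposition~\ref{prop:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, $x^+=\max\{x,0\}$ and $f(C)=\sum_{i\in C}f(i)$. The logarithm $\log$ is binary, $\eps\in(0,0.1)$, and all hidden constants are absolute. A randomized $(1-\eps)$-approximation must succeed with probability at least $1/2$.

An instance $\cI$, of encoding size $|\cI|$, has a set $I$ of $n$ items, weights and values $w,v:I\to\mathbb{Q}_{\ge0}$, and bins $b\in[m]$ with capacities $W_b\in\mathbb{Q}_{\ge0}$ and cardinality bounds $k_b\in[n]$. A \emph{configuration} of $b$ is a set $C\subseteq I$ with $w(C)\le W_b$ and $|C|\le k_b$. A solution selects pairwise disjoint configurations, one per bin, and its value is the total value of their items. In a \emph{uniform} instance $W_b=1$ and $k_b=k$ for all $b$, all weights are at most $1$, and we may assume that $m\le n$.

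The \emph{configuration LP} maximizes $\sum_{b,C}x_{b,C}v(C)$ over $x\ge0$, subject to $\sum_Cx_{b,C}=1$ for every bin $b$ and $\sum_b\sum_{C\ni i}x_{b,C}\le1$ for every item $i$. The last sum is the \emph{coverage} of $i$. Knapsack with a cardinality bound has an FPTAS~\cite{CKPP}, so the method of~\cite{FGMS} gives the following.

\begin{lemma}[\cite{FGMS,CKPP}]\label{lem:lp}
The nonzero entries of a $(1-\delta)$-approximate solution of the configuration LP can be computed deterministically in time $(|\cI|/\delta)^{O(1)}$. This also holds if each bin accepts only a given subset of the items.
\end{lemma}

\section{The Algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:prices} the instance is uniform. For items $S\subseteq I$ and $\ell$ bins, the configuration LP becomes
\[
\LP(S,\ell)=\max\Bigl\{v(x)=\sum_Cx_Cv(C)\ \Big|\ x\ge0,\ \ \sum_Cx_C=\ell,\ \ \sum_{C\ni i}x_C\le1\ \ \forall i\in S\Bigr\},
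\]
where $C$ ranges over the configurations contained in $S$, including $\emptyset$. For $q=\delta m$, the following is the algorithm of~\cite{DKS} with parameter $\delta$.

\begin{algorithm}[h]
\caption{Iterative Randomized Rounding with batch size $q$}\label{alg:irr}
$S\leftarrow I$, $\ell\leftarrow m$\;
\While{$\ell>0$}{
Compute any $(1-q/m)$-approximate solution $x$ of $\LP(S,\ell)$\;
Draw $\min\{q,\ell\}$ configurations independently, choosing $C$ with probability $x_C/\ell$\;
Put each of them in a new bin, keeping one copy of every repeated item\;
Delete the packed items from $S$ and subtract $\min\{q,\ell\}$ from $\ell$\;
}
\end{algorithm}

\paragraph{Main Lemmas.}
We represent dual solutions as follows.

\begin{definition}
A \emph{price} for $S$ is a pair $(\beta,p)$, with $p:S\to\mathbb{R}_{\ge0}$, such that $p(C)\le\beta$ for every configuration $C\subseteq S$. Its \emph{regret} on $C$ and its \emph{dual value} on $S'\subseteq S$ with $\ell'$ bins are
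\[
r(C)=\beta-\sum_{i\in C}\min\{v(i),p(i)\}\in[0,\beta],\qquad
D(S',\ell')=\beta\ell'+\sum_{i\in S'}(v(i)-p(i))^+ .
\]
\end{definition}

Since $r(C)=\beta-v(C)+\sum_{i\in C}(v(i)-p(i))^+$, every feasible solution $x$ of $\LP(S',\ell')$ satisfies
\begin{equation}\label{eq:regret}
0\ \le\ \sum_Cx_C\,r(C)\ \le\ D(S',\ell')-v(x).
\end{equation}
In particular, $D(S',\ell')\ge\LP(S',\ell')$. The next lemma provides a family of prices that serves all residual instances and has few distinct members at every scale.

\begin{lemma}[Price structure]\label{lem:prices}
Let $m\ge32$, $S\subseteq I$ and $1\le\ell\le m$, and let the values be scaled so that $\LP(S,\ell)=\ell$. There is a set $\cP$ of prices for $S$, all with $\beta\le3$, such that:
\begin{enumerate}
\item[(i)] For every $S'\subseteq S$ with $v(S\setminus S')\le\ell$ and every $\ell'\in[\ell/2,\ell]$, some price in $\cP$ has $D(S',\ell')\le\LP(S',\ell')+O(\log m)$.
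\item[(ii)] For every $\eta\in(0,1]$ there is a family $\cA_\eta$ of at most $\exp(O(\eta^{-1}\log^2m))$ sets of configurations such that, for every price in $\cP$, some $A\in\cA_\eta$ satisfies
$\{C:r(C)\ge2\eta\}\subseteq A\subseteq\{C:r(C)\ge\eta\}$.
\end{enumerate}
\end{lemma}

A \emph{phase} starts at a state $(S,\ell)$ with $\ell\ge32q$ and consists of the next $\lfloor\ell/(32q)\rfloor$ iterations. It fills between $\ell/64$ and $\ell/32$ bins. Lemma~\ref{lem:prices} lets us bound the loss in a phase.

\begin{lemma}\label{lem:phase}
Suppose that a phase starts at $(S,\ell)$, packs items of value $G$, and ends at $(S',\ell')$. Conditioned on the execution before the phase,
\[
\E\bigl[\LP(S,\ell)-G-\LP(S',\ell')\bigr]\ \le\ O(q+\log^3m)\cdot\frac{\LP(S,\ell)}{\ell}.
\]
\end{lemma}

Theorem~\ref{thm:irr} follows by summing over the phases (Section~\ref{sec:ratio}).

\section{The Analysis}\label{sec:analysis}

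\subsection{A Concentration Bound}

\begin{lemma}\label{lem:conc}
Let $\cP$ be as in Lemma~\ref{lem:prices}. Let $C_1,\dots,C_N\subseteq S$, with $N\le m$, be random configurations, and let $\mu_t$ be the distribution of $C_t$ conditioned on the past. With probability at least $1-1/m$, all prices in $\cP$ satisfy
\[
\sum_{t=1}^Nr(C_t)\ \le\ 8\sum_{t=1}^N\sum_C\mu_t(C)\,r(C)+O(\log^3m).
\]
\end{lemma}

\begin{proof}
Fix a set $A$ of configurations. Since $1+(e-1)\mu_t(A)\le e^{2\mu_t(A)}$, the variable $\exp\bigl(\sum_t(\one[C_t\in A]-2\mu_t(A))\bigr)$ has expectation at most $1$. Let $\eta$ range over the numbers $2^{-j}$ with $0\le j\le\lceil\log m\rceil$. By Markov's inequality and a union bound, with probability at least $1-1/m$, all $\eta$ and all $A\in\cA_\eta$ satisfy
\begin{equation}\label{eq:counts}
\sum_t\one[C_t\in A]\ \le\ 2\sum_t\mu_t(A)+\ln\bigl(m^2|\cA_\eta|\bigr).
\end{equation}
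Take any price in $\cP$, and let $A_\eta\in\cA_\eta$ be its sets from Lemma~\ref{lem:prices}(ii). We have $r(C)<4$. Also, $C\in A_\eta$ when $2\eta\le r(C)$, and $C\notin A_\eta$ when $\eta>r(C)$. Summing geometric series gives
\[
r(C)-\frac2m\ \le\ \sum_\eta2\eta\,\one[C\in A_\eta]\ \le\ 4r(C).
\]
Multiply \eqref{eq:counts} for $A_\eta$ by $2\eta$ and sum over $\eta$. Each of the $O(\log m)$ error terms is $2\eta\ln(m^2|\cA_\eta|)=O(\log^2m)$, and the lemma follows.
\end{proof}

\subsection{A Single Iteration}

The \emph{overlap} of an iteration that draws $R_1,\dots,R_q$ is $\sum_bv(R_b)-v(\bigcup_bR_b)$.

\begin{lemma}\label{lem:iteration}
Suppose that an iteration starts at $(S,\ell)$ with $\ell\ge2q$, packs value $G$, has overlap $Y$, and leaves the items $S'$. Put $\rho=q/\ell$. Then $G+\LP(S',\ell-q)\le\LP(S,\ell)$, and
\[
\E[Y]\le\frac{\rho^2}{2}\LP(S,\ell),\qquad
\E\left[\frac{\LP(S',\ell-q)}{\ell-q}\right]\le(1+4\rho^2)\frac{\LP(S,\ell)}{\ell}.
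\]
\end{lemma}

\begin{proof}
Adding the $q$ packed bins to a solution of $\LP(S',\ell-q)$ gives a solution of $\LP(S,\ell)$. This proves the first claim.

An item with coverage $y_i\le1$ is drawn $Z_i$ times, where $Z_i$ is binomial with parameters $q$ and $y_i/\ell$. Hence $\E[(Z_i-1)^+]\le\E\bigl[\binom{Z_i}{2}\bigr]\le\rho^2y_i/2$, which bounds $\E[Y]$. As $q/m\le\rho$, we obtain
\[
\E[G]=\rho\,v(x)-\E[Y]\ge(\rho-2\rho^2)\LP(S,\ell).
\]
So $\E[\LP(S',\ell-q)]\le(1-\rho+2\rho^2)\LP(S,\ell)$. Divide by $\ell-q=(1-\rho)\ell$ and use $\rho\le1/2$.
\end{proof}

\subsection{The Proof of Lemma~\ref{lem:phase}}

We may assume that $\LP(S,\ell)>0$, and we scale the values so that $\LP(S,\ell)=\ell$. Let $\cP$ be the corresponding set of prices. Let the phase pass through the states $(S_0,\ell_0),\dots,(S_e,\ell_e)$, and let $G_j$ be the value that it has packed on reaching $(S_j,\ell_j)$. Define
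\[
M_j=G_j+\LP(S_j,\ell_j).
\]
By Lemma~\ref{lem:iteration}, $\ell=M_0\ge M_1\ge\dots\ge M_e$. We must bound $\E[M_0-M_e]$. Every $\ell_j$ is at least $\ell/2$, so the total overlap $Y$ of the phase satisfies
\[
\E[Y]\le\frac{\ell}{32q}\cdot\frac12\Bigl(\frac{2q}{\ell}\Bigr)^2\ell\le q.
\]

Fix an outcome in which the conclusion of Lemma~\ref{lem:conc} holds for the configurations $C_1,\dots,C_N$ drawn in the phase. Since $v(S\setminus S_e)=G_e\le\ell$, we can choose a price for $(S_e,\ell_e)$ by Lemma~\ref{lem:prices}(i). The choice depends on the outcome, which is allowed because Lemma~\ref{lem:conc} covers all of $\cP$. Put
\[
X_j=G_j+D(S_j,\ell_j)\ge M_j,\qquad Z=X_0-M_e\ge M_0-M_e.
\]
If $R_1,\dots,R_q$ are drawn at the state $(S_j,\ell_j)$, then
\[
X_j-X_{j+1}=q\beta-\sum_{i\in\bigcup_bR_b}\min\{v(i),p(i)\}.
\]
This is at least $\sum_br(R_b)\ge0$, and at most $\sum_br(R_b)$ plus the overlap of the iteration. Thus $X_j$ is nonincreasing, and
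\begin{equation}\label{eq:Z}
Z=(X_0-X_e)+(X_e-M_e)\le\sum_tr(C_t)+Y+O(\log m).
\end{equation}
The solution $x^j$ computed at $(S_j,\ell_j)$ has $v(x^j)\ge\LP(S_j,\ell_j)-q$, because $\LP(S_j,\ell_j)\le m$. By \eqref{eq:regret},
\[
\sum_C\frac{x^j_C}{\ell_j}\,r(C)\ \le\ \frac{X_j-M_j+q}{\ell_j}\ \le\ \frac{2(Z+q)}{\ell}.
\]
Since $N\le\ell/32$, Lemma~\ref{lem:conc} gives $\sum_tr(C_t)\le(Z+q)/2+O(\log^3m)$. Substituting in \eqref{eq:Z} and solving for $Z$, we get
\[
M_0-M_e\le Z\le q+2Y+O(\log^3m).
\]
The remaining outcomes have probability at most $1/m$, and in them $M_0-M_e\le m$. Hence $\E[M_0-M_e]=O(q+\log^3m)$. \qed

\subsection{Approximation Ratio}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
The bound is trivial if $m<32q$. Otherwise, split the execution into phases until fewer than $32q$ bins remain. There are $O(\log(2m/q))$ phases, and their boundaries are not random. Every iteration in a phase has $\ell\ge16q$, and $\prod_{j\ge16}(1+4/j^2)<2$. So Lemma~\ref{lem:iteration} gives
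\[
\E[\LP(S,\ell)/\ell]\le2\,\LP(I,m)/m
\]
at every phase boundary. By Lemma~\ref{lem:phase}, each phase loses $O(q+\log^3m)\LP(I,m)/m$ in expectation. The LP value that remains after the last phase has expectation at most $64q\,\LP(I,m)/m$. Summing these losses proves the inequality.

For the last statement, apply Markov's inequality to $\LP(I,m)-V\ge0$. The running time follows from Lemma~\ref{lem:lp}.
\end{proof}

\section{Price Structure}\label{sec:prices}

This section proves Lemma~\ref{lem:prices}. We define $\cP$ and count its members, and then convert optimal dual solutions into members of $\cP$.

\subsection{Classes and Marked Items}

Let $\sigma(i)=\max\{w(i),1/k\}$, so that $\sigma(C)\le2$ for every configuration $C$. For $h=1,2,4,\dots$ let
\[
I_h=\{i\in S:\ 1/(2h)<\sigma(i)\le1/h\}.
\]
This class is empty for $h>k$. Any set of at most $h$ items of $I_h$ is a configuration, and every configuration $C\subseteq S$ satisfies
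\begin{equation}\label{eq:classes}
\sum_h|C\cap I_h|/h\le4.
\end{equation}
Let $J$ be the union of the classes with $m\le h\le k/m$. Its items have $m/(2k)<w(i)\le1/m$. So a subset of $J$ of weight at most $1$ has at most $2k/m$ items and is a configuration. There are $O(\log m)$ other nonempty classes, which we call \emph{ordinary}. Order each of them by nondecreasing weight.

For an ordinary class $I_h$ and $a\in[2m]$, define
\[
\varphi_a(i)=\min\Bigl\{\Bigl(v(i)-\frac a{hm}\Bigr)^+,\ \frac1{hm}\Bigr\}.
\]
\emph{Mark} an item $i\in I_h$ if, for some $a$, the prefix sum $\sum_{i'\le i}\varphi_a(i')$ within $I_h$ reaches one of the numbers $1/m,2/m,\dots,3m$ for the first time at $i$. Each class has at most $6m^3$ marked items.

Let $\cP$ consist of all prices $(\beta,p)$ for $S$ with the following properties.
\begin{itemize}
\item $\beta\in[0,3]$ is a multiple of $1/m$.
\item On $J$ we have $p=\lambda w$, where $\lambda\in[0,4]$ is a multiple of $1/m$.
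\item On every ordinary class $I_h$, the function $p$ is nondecreasing, is at most $3/h$, and increases only at marked items.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:prices}(ii)]
Given a price in $\cP$, obtain $\bar p$ by rounding $p$ up to multiples of $\eta/(4h)$ on each ordinary class $I_h$. By \eqref{eq:classes}, the function $\bar r(C)=\beta-\sum_{i\in C}\min\{v(i),\bar p(i)\}$ satisfies $r(C)-\eta\le\bar r(C)\le r(C)$. So $A=\{C:\bar r(C)\ge\eta\}$ has the required inclusions.

On one class, $\bar p$ is determined by where it first reaches each of $\lceil12/\eta\rceil$ levels. This happens at the first item, at a marked item, or never. Hence there are at most $O(m^2)\cdot(6m^3+2)^{\lceil12/\eta\rceil\cdot O(\log m)}$ pairs $(\beta,\bar p)$, and each determines one set $A$.
\end{proof}

\subsection{From Dual Solutions to Prices}

\begin{proof}[Proof of Lemma~\ref{lem:prices}(i)]
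Take an optimal dual solution of $\LP(S',\ell')$, with a variable $\beta^*$ for the number of bins and variables $u(i)\ge0$ for the items. As configurations are closed under taking subsets, we may assume that $u\le v$. Then $\pi=v-u\ge0$ satisfies $\pi(C)\le\beta^*$ for all configurations $C\subseteq S'$, and
\[
\beta^*\ell'+u(S')=\LP(S',\ell')\le\ell.
\]
In particular, $0\le\beta^*\le2$ and $u(S')\le m$.

\emph{Step 1: a monotone function $p^0$.}
For $i$ in an ordinary class $I_h$, let $p^0(i)$ be the $(4h)$-th largest of the numbers $\pi(i')$ with $i'\in S'\cap I_h$ and $i'\le i$, or $0$ if there are fewer than $4h$ of them. Then $p^0$ is nondecreasing on $I_h$ and is at most $\beta^*/h\le2/h$. Scan $S'\cap I_h$ in order. When $i$ is added, the sum of the $4h$ largest $\pi$-values seen so far grows by at least $(\pi(i)-p^0(i))^+$. Its final value is at most $4\beta^*$, so
\begin{equation}\label{eq:excess}
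\sum_{i\in S'\cap I_h}(\pi(i)-p^0(i))^+\le8.
\end{equation}

Next, order $S'\cap J$ by nonincreasing density $\pi(i)/w(i)$. Let $J'$ be the shortest prefix of weight at least $1$, and let $\lambda$ be the density of its last item. If there is no such prefix, let $J'=S'\cap J$ and $\lambda=0$. The set $J'$ is a union of two configurations, so $\pi(J')\le4$ and $\lambda\le4$. Put $p^0=\lambda w$ on $J$. Then
\begin{equation}\label{eq:excessJ}
\sum_{i\in S'\cap J}(\pi(i)-p^0(i))^+\le\pi(J')\le4.
\end{equation}

\emph{Step 2: $p^0(C)\le\beta^*+8/m$ for every configuration $C\subseteq S$.}
Delete from $C$ the items with $p^0(i)=0$. Every remaining item $i$ of an ordinary class $I_h$ has at least $4h$ substitutes in $S'\cap I_h$ that are no heavier and have $\pi$-value at least $p^0(i)$. Since $|C\cap I_h|\le4h$, we can choose distinct substitutes. If $\lambda>0$, replace $C\cap J$ by the longest prefix of $J'$ of weight at most $w(C\cap J)$. This prefix has weight at least $w(C\cap J)-1/m$ and has at most $2k/m$ items.

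The resulting set $C'\subseteq S'$ satisfies $w(C')\le1$, $|C'|\le(1+2/m)k$ and $\pi(C')\ge p^0(C)-4/m$. Its (at most) $k$ items of largest $\pi$-value form a configuration. Hence $\pi(C')\le(1+2/m)\beta^*\le\beta^*+4/m$, as required.

\emph{Step 3: moving the steps to marked items.}
Fix an ordinary class $I_h$. For $a\in[2m]$, let $z_a$ be its first item with $p^0(z_a)\ge a/(hm)$, and let $z'_a$ be the first marked item at or after $z_a$. Either is $\infty$ if it does not exist. Define
\[
p^1(i)=\frac{1+|\{a:z_a\le i\}|}{hm},\qquad p(i)=\frac{1+|\{a:z'_a\le i\}|}{hm}.
\]
Then $p^0\le p^1\le p^0+1/(hm)$ and $p\le p^1$. Both $z_a$ and $z_a'$ are nondecreasing in $a$, so
\begin{equation}\label{eq:layers}
(v(i)-p(i))^+-(v(i)-p^1(i))^+=\sum_{a:\ z_a\le i<z'_a}\varphi_a(i).
\end{equation}
For $i<z_a$ we have $\varphi_a(i)\le(v(i)-p^0(i))^+$. With \eqref{eq:excess} this gives
\[
\sum_{i<z_a}\varphi_a(i)\le v(S\setminus S')+u(S')+8<3m.
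\]
No item in $[z_a,z'_a)$ is marked, so the sum of $\varphi_a$ over this interval is less than $1/m$. Therefore \eqref{eq:layers} sums to at most $2$ over the whole class.

Finally, define $p$ on $J$ by rounding $\lambda$ up to a multiple of $1/m$. By Step 2 and \eqref{eq:classes}, we have $p(C)\le\beta^*+13/m$ for all configurations $C\subseteq S$. Round this bound up to a multiple $\beta\le3$ of $1/m$. Then $(\beta,p)\in\cP$. By \eqref{eq:excess}, \eqref{eq:excessJ} and Step 3,
\[
D(S',\ell')\le\beta^*\ell'+14+u(S')+O(\log m)=\LP(S',\ell')+O(\log m).\qedhere
\]
\end{proof}

\section{An EPTAS for Arbitrary Bins}\label{sec:eptas}

Fix an integer $K\ge8$ with $\log n\le K^2$. We obtain the ratio $1-O(1/K)$ in time $2^{O(K\log K\log\log K)}|\cI|^{O(1)}$, and choose $K$ at the end.

We may assume that all weights and capacities are positive. Indeed, after scaling them to integers, replacing $w(i)$ by $(n+1)w(i)+1$ and $W_b$ by $(n+1)W_b+n$ changes no configuration.

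We use the sequence $g_1=1$, $g_{r+1}=g_r+\lfloor g_r/K\rfloor+1$. It has $O(K\log(2x))$ terms up to $x$. Rounding a positive integer $a$ up or down to a term of the sequence changes it by at most $\lfloor a/K\rfloor$.

\subsection{Slots and Profiles}

\begin{lemma}\label{lem:round}
In polynomial time, we can delete items and increase weights so that only $d=\poly(K)$ distinct weights remain, while $\OPT$ decreases by a factor of $1-O(1/K)$.
\end{lemma}

\begin{proof}
Delete the items that fit in no bin, and let $v_{\max}\le\OPT$ be the largest remaining value. We may assume that $v_{\max}>0$. Delete the items of value below $v_{\max}/(Kn)$, losing at most $\OPT/K$. Split the rest into $O(K\log(Kn))$ classes, with values within a factor of $1+1/K$ in each class. Sort each class by nondecreasing weight. Give its $j$-th item the weight of its $g$-th item, where $g$ is the first term of the sequence that is at least $j$, or the size of the class if that is smaller. This leaves $O(K^2\log^2(Kn))=\poly(K)$ weights.

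Suppose that a solution has $a$ items of some class. For $j\le a-\lfloor a/K\rfloor$, the $j$-th item of the class, with its new weight, can replace the $(j+\lfloor a/K\rfloor)$-th lightest of these $a$ items. This keeps a $1-O(1/K)$ fraction of their value.
\end{proof}

From now on we work with the rounded instance, whose weights are $\omega_1>\dots>\omega_d>\omega_{d+1}:=0$. A \emph{slot} has one of the weights $\omega_1,\dots,\omega_d$ and can take one item of at most that weight. The \emph{profile} of a multiset $X$ of items or slots is the vector $\langle X\rangle\in\mathbb{Z}^d$ whose $j$-th entry counts the elements of weight at least $\omega_j$.

A \emph{box} is a pair $(W,k)$. It \emph{holds} a nonnegative nondecreasing vector $c\in\mathbb{R}^d$ if
\[
\sum_j(\omega_j-\omega_{j+1})c_j\le W\qquad\text{and}\qquad c_d\le k.
\]
For $c=\langle X\rangle$ this says exactly that $X$ fits in the box. The vectors held by a box form a convex set. If it holds $c$, then it holds $\lfloor c\rfloor$, which is the profile of a multiset of slots.

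\begin{obs}\label{obs:match}
Suppose that a multiset of slots has profile $F$, and that $y\in[0,1]^I$ satisfies $\sum_{i:\,w(i)\ge\omega_j}y_i\le F_j$ for all $j$. Then a maximum value matching of items to these slots has value at least $\sum_iy_iv(i)$.
\end{obs}

Indeed, the constraints on $y$ are nested, so their polytope is integral. By Hall's theorem, each of its integral points can be matched to the slots.

A \emph{layout} places slots in some of the bins, respecting their constraints. It leaves a \emph{residual box} $(W'_b,k'_b)$ in every bin $b$. If all its slots together have profile $H$, let $j^*$ be the first index with $H_{j^*}\ge Kd$, or $d+1$ if there is none. An \emph{extension} of the layout fills the residual boxes with further slots, each of weight at most $\omega_{j^*}$. Its value is the largest value of a matching of items to all the slots, old and new.

\begin{lemma}\label{lem:extend}
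Given a layout with $\poly(K)$ slots, we can compute in time $(K|\cI|)^{O(1)}$ a solution whose value is at least $1-2/K$ times the value of every extension.
\end{lemma}

\begin{proof}
View every slot of the layout as a bin with cardinality bound $1$. View every residual box as a bin that accepts only items of weight at most $\omega_{j^*}$. Compute a $(1-1/K)$-approximate solution $x$ of the configuration LP of these bins, and let $y$ be its coverage. The profile of $y$, in the sense of Observation~\ref{obs:match}, is at most
\[
\bar F=H+\sum_{\text{boxes }b}\ \sum_Cx_{b,C}\langle C\rangle.
\]
Now change the variables of the boxes, within their support, so as to preserve $\bar F$ and the equations $\sum_Cx_{b,C}=1$. In a basic solution of this system, at most $d$ boxes use more than one configuration. Each box holds its vector $c^b=\sum_Cx_{b,C}\langle C\rangle$, which vanishes at the indices $j<j^*$. Fill it with slots of profile $\lfloor c^b\rfloor$.

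The total profile $F$ equals $\bar F$ at $j<j^*$. At $j\ge j^*$ we have $F_j\ge\bar F_j-d\ge(1-1/K)\bar F_j$, since $\bar F_j\ge H_j\ge Kd$. Apply Observation~\ref{obs:match} to $(1-1/K)y$.
\end{proof}

It remains to find a layout that has a good extension.

\subsection{A Structured Solution}

Let $s=2Kd$, and call a bin \emph{wide} if $k_b\ge s$. Order the bins by nonincreasing capacity. Let $\tau_1$ be the capacity of the $(Ks)$-th bin, and let $\tau_2$ be the capacity of the $K$-th wide bin. Either is $0$ if that bin does not exist. Put
\[
\tau=\max\{\tau_1,\ \tau_2/s\},
\]
and let $t$ be the first index in $[d+1]$ with $\omega_t\le\tau$.

The \emph{core} $T$ consists of those of the first $Ks$ bins that have capacity at least $\tau$. Bins outside $T$ have capacity at most $\tau$. Let $U_0$ consist of the first $K$ wide bins in $T$, or all of them if there are fewer.

Given a set $U$ with $U_0\subseteq U\subseteq T$, let $M$ be the set of wide bins in $T\setminus U$, and put $\kappa=\sum_{b\in M}k_b$. Every bin in $M$ has capacity in $[\tau,s\tau]$, and $\tau>0$ if $M\ne\emptyset$.

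\begin{lemma}\label{lem:reserve}
There are such a set $U$, with $|U|\le2K$, and a solution of value at least $(1-3/K)\OPT$ for which:
\begin{enumerate}
\item[(i)] some set $R\subseteq M$ of empty bins has $\sum_{b\in R}k_b\ge\kappa/(2K)$;
\item[(ii)] if $t\le d$, then $s$ \emph{spare} slots of weight $\omega_t$ can be added to the bins of $T\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with an optimal solution. Sort the wide bins in $T\setminus U_0$ by nonincreasing $k_b$, and cut them into blocks of $K$ bins, of which the last may be incomplete. Let $R$ contain the least valuable bin of each complete block. Emptying $R$ loses at most $\OPT/K$. Let $U$ consist of $U_0$ and the bins of the first block that are not in $R$. Every bin of $M\setminus R$ lies in a block that follows a complete block. Hence $\sum_{b\in M\setminus R}k_b\le K\sum_{b\in R}k_b$, which proves (i).

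Suppose that $t\le d$, so that $\tau>0$. If $\tau=\tau_1$, then $|T|=Ks$ and $|T\setminus R|\ge Ks/2$. Empty the $s$ least valuable bins of $T\setminus R$, losing at most $2\OPT/K$. Each of them has room for one spare slot. If $\tau>\tau_1$, then $T$ contains all bins of capacity at least $\tau$. So $U_0$ consists of $K$ wide bins of capacity at least $s\tau$. Empty the least valuable one, losing at most $\OPT/K$. It has room for all $s$ spare slots.
\end{proof}

Fix an order of $I$ by nonincreasing weight, and let $P=K^2s^2$. The first $P$ items of a solution, or all of them if there are fewer, are its \emph{large} items. Its other items are \emph{small}.

\begin{lemma}\label{lem:large}
In time $2^{O(K\log K)}|\cI|^{O(1)}$ we can list a family $\cL$ of item sets with the following property. In every solution, the large items can be replaced, one for one, by items that are no heavier, so that the new set of large items is in $\cL$ and the value decreases by a factor of at least $1-3/K$.
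\end{lemma}

\begin{proof}
Put $\emptyset$ in $\cL$. Let $L\neq\emptyset$ be the set of large items of a solution, and let $I'$ be the prefix of $I$ that ends at the last item of $L$. Let $\nu_0$ be the largest value in $L$, and put $\nu_r=\nu_0(1+1/K)^{-r}$ for $0\le r\le\rho=\lceil\log_{1+1/K}(KP)\rceil$. Let $a_r$ count the items of $L$ of value at least $\nu_r$, and let $a'_r$ be $a_r$ rounded down to a term of the sequence $g$.

Consider the subsets of $I'$ of size $|L|$ that contain, for every $r$, at least $a'_r$ items of value at least $\nu_r$. They are the bases of a transversal matroid, and $L$ is one of them. Let $L'$ be the minimum weight basis found by the greedy algorithm. By Gale's theorem~\cite{Gale}, for every $j$ the $j$-th heaviest item of a minimum weight basis is no heavier than the $j$-th heaviest item of any other basis. Also, $L'\subseteq I'$ precedes all small items. So $L'$ can replace $L$, and it becomes the set of large items. With $\nu_{\rho+1}=0$,
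\[
v(L')\ \ge\ \Bigl(1-\frac1K\Bigr)\sum_ra_r(\nu_r-\nu_{r+1})\ \ge\ \Bigl(1-\frac1K\Bigr)^2\bigl(v(L)-P\nu_\rho\bigr)\ \ge\ \Bigl(1-\frac3K\Bigr)v(L).
\]
The set $L'$ is determined by $I'$, $\nu_0$, $|L|$ and $(a'_r)$. The last is a nondecreasing sequence of $O(K\log K)$ terms, each taking one of $O(K\log K)$ values. There are $2^{O(K\log K)}$ such sequences, so we can try all possibilities.
\end{proof}

Apply Lemma~\ref{lem:large} to the solution of Lemma~\ref{lem:reserve}, and fix the result. Let $S$ be its set of items and $L\in\cL$ its set of large items. Then $v(S)\ge(1-6/K)\OPT$, and properties (i) and (ii) still hold.

The \emph{grid} of $L$ consists of the weights of its $g_1$-th, $g_2$-th, $\dots$ heaviest items, together with $\omega_t$ if $t\le d$. It has $O(K\log K)$ elements. The \emph{reference layout} is obtained as follows. In each core bin, replace every large item by a slot of the largest grid weight not exceeding its weight, or by nothing if there is no such weight. Then add the spare slots.

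Let $A$ be the profile of this layout, and let $L_T$ be the set of large items in core bins. Among the items of $L$ of weight at least $\omega_j$, all but a $1/K$ fraction round to a grid weight of at least $\omega_j$. Therefore
\begin{equation}\label{eq:A}
A\ \ge\ \langle L_T\rangle-\langle L\rangle/K,\qquad\text{and}\qquad A_t\ge s\ \text{ if }t\le d.
\end{equation}
The small items of each core bin fit in its residual box.

\subsection{Room for the Small Items}

Assume in this subsection that $M\ne\emptyset$. The \emph{supply} of a layout is the function
\[
\Phi(\theta)=\sum_{b\in M}\min\{W'_b,\ \theta k'_b\},\qquad\theta\ge0.
\]
It is concave and nondecreasing with $\Phi(0)=0$, so $\Phi(\theta)/\theta$ is nonincreasing. It is constant for $\theta\ge s\tau$. Let $X$ be the set of small items that our solution packs in $M$, and put $f(\theta)=\sum_{i\in X}\min\{w(i),\theta\}$.

The next lemma is a discrete form of the classical characterization of the increasing convex order (cf.~\cite{Str}).

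\begin{lemma}\label{lem:fluid}
Let $\gamma>0$. If $\Phi(\omega_j)\ge\gamma f(\omega_j)$ for all $j\in[d]$, then $\gamma\langle X\rangle=\sum_{b\in M}c^b$, where each $c^b$ is held by the residual box of $b$.
\end{lemma}

\begin{proof}
It suffices to find $\xi_{ib}\ge0$ with $\sum_b\xi_{ib}=\gamma$ for $i\in X$, and with $\sum_i\xi_{ib}w(i)\le W'_b$ and $\sum_i\xi_{ib}\le k'_b$ for $b\in M$. If there is no solution, Farkas' lemma gives $\lambda_b,\mu_b\ge0$ such that $\psi(x)=\min_b(\lambda_bx+\mu_b)$ satisfies
\[
\gamma\sum_{i\in X}\psi(w(i))>\sum_b(\lambda_bW'_b+\mu_bk'_b).
\]
Let $\hat\psi$ interpolate linearly between the origin and the points $(\omega_j,\psi(\omega_j))$, and let it be constant beyond $\omega_1$. It is concave and nondecreasing, and $\hat\psi\le\psi$. Thus $\hat\psi(x)=\sum_j\alpha_j\min\{x,\omega_j\}$ with $\alpha_j\ge0$. We obtain the contradiction
\[
\gamma\sum_{i\in X}\psi(w(i))=\gamma\sum_j\alpha_jf(\omega_j)\le\sum_j\alpha_j\Phi(\omega_j)
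=\sum_{b:\,k'_b>0}k'_b\,\hat\psi\Bigl(\frac{W'_b}{k'_b}\Bigr)\le\sum_b(\lambda_bW'_b+\mu_bk'_b).\qedhere
\]
\end{proof}

Let $\Phi^*$ be the supply of the reference layout. In it, the bins of $M\setminus R$ contribute at least $f$. The bins of $R$ are empty and have capacity at least $\tau$. Hence
\begin{equation}\label{eq:supply}
f(\theta)+\min\Bigl\{\tau,\frac{\theta\kappa}{2K}\Bigr\}\ \le\ \Phi^*(\theta)\ \le\ \min\{Ks^2\tau,\ \theta\kappa\}.
\end{equation}
The upper bound holds for every layout. The two bounds differ by a factor of only $\poly(K)$, and this is why few values of $\Phi^*$ suffice.

\begin{lemma}\label{lem:thresholds}
Given $U$, we can list in time $2^{O(K\log K)}|\cI|^{O(1)}$ a family of sets, each of $O(K\log K)$ positive rationals, that contains a set $\Theta$ with the following property. For every $\alpha>0$, every supply $\Phi$ with $\Phi\ge\alpha\Phi^*$ on $\Theta$ satisfies $\Phi(\omega_j)\ge\alpha(1-3/K)f(\omega_j)$ for all $j\in[d]$.
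\end{lemma}

\begin{proof}
Put $\theta_0=\tau/\kappa$. We choose separate points for the two sides of $\theta_0$.

\emph{Weights up to $\theta_0$.}
For $r=0,\dots,2K$, put in $\Theta$ the largest item weight $\theta\le\theta_0$ with $\Phi^*(\theta)/\theta\ge r\kappa/(2K)$, if there is one. There are at most $(d+1)^{2K+1}=2^{O(K\log K)}$ possible outcomes. By \eqref{eq:supply}, each item weight $\omega\le\theta_0$ has a chosen point $\theta\ge\omega$ with
\[
\frac{\Phi^*(\theta)}{\theta}\ge\frac{\Phi^*(\omega)}{\omega}-\frac{\kappa}{2K}\ge\frac{f(\omega)}{\omega}.
\]
Thus $\Phi(\omega)/\omega\ge\Phi(\theta)/\theta\ge\alpha f(\omega)/\omega$.

\emph{Weights above $\theta_0$.}
Let $h=\lceil\log(s\kappa)\rceil=O(\log n+\log K)$, and put $\theta_i=2^i\theta_0$ for $-1\le i\le h$. The function $\Phi^*$ is constant beyond $\theta_h$. By \eqref{eq:supply}, it takes values in $[\tau/(4K),Ks^2\tau]$ on $[\theta_{-1},\infty)$. So the integers
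\[
\lambda_i=\bigl\lfloor K\ln\bigl(\Phi^*(\theta_i)/\Phi^*(\theta_{-1})\bigr)\bigr\rfloor
\]
form a nondecreasing sequence between $0$ and $O(K\log K)$.

For $0\le i<h$, cut $[\theta_i,\theta_{i+1}]$ into $e_i=\lambda_i-\lambda_{i-1}+1$ equal parts. We have $\Phi^*(\theta_i)-\Phi^*(\theta_{i-1})\le e_i\Phi^*(\theta_i)/K$. By concavity, the slope of $\Phi^*$ beyond $\theta_i$ is at most $2e_i\Phi^*(\theta_i)/(K\theta_i)$. So $\Phi^*$ grows by at most $2\Phi^*(\theta_i)/K$ on each part. Consequently, every $\omega\ge\theta_0$ has an endpoint $\theta\le\omega$ of a part with $\Phi^*(\theta)\ge(1-2/K)\Phi^*(\omega)$.

There are $h+O(K\log K)$ endpoints. Group them by $\lfloor\log_{1+1/K}(\Phi^*(\theta)/\tau)\rfloor$, and put the smallest endpoint of each of the $O(K\log K)$ groups in $\Theta$. Now every $\omega\ge\theta_0$ has a point $\theta\le\omega$ in $\Theta$ with $\Phi^*(\theta)\ge(1-3/K)\Phi^*(\omega)$. Hence $\Phi(\omega)\ge\Phi(\theta)\ge\alpha(1-3/K)f(\omega)$.

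These points are determined by the sequence $(\lambda_i)$ and a subset of the endpoints. There are $2^{O(h+K\log K)}=2^{O(K\log K)}n^{O(1)}$ such choices.
\end{proof}

If $M=\emptyset$, we take $\Theta=\emptyset$.

The bins of $U$ are treated individually. Suppose that the small items in $b\in U$ have number $k^\circ>0$ and total weight $W^\circ$, and that the heaviest of them has weight $\omega_j$. Then $\omega_j\le W^\circ\le n\omega_j$. Round $W^\circ/\omega_j$ and $k^\circ$ down to powers of $1+1/K$. This gives a \emph{target box} for $b$, which holds $1-1/K$ times the profile of these items. If $k^\circ=0$, the target box is $(0,0)$. Since $\log n\le K^2$, there are only $\poly(K)$ possible target boxes.

\subsection{The Dynamic Program}

Suppose that we are given a grid, a set $U$ with target boxes, and a set $\Theta$. A layout is \emph{admissible} if:
\begin{itemize}
\item it places slots only in core bins, at most $P+s$ in each, and all of grid weights;
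\item the residual box of every $b\in U$ is at least its target box in both coordinates.
\end{itemize}
For the choices made above, the reference layout is admissible.

Put $\mu(\theta)=\min\{\tau,\theta\kappa\}/(2K^3s)$. The \emph{signature} of a core bin $b$ lists the entries of its slot profile at the grid weights, followed by the numbers
\[
\bigl\lfloor\min\{W'_b,\theta k'_b\}/\mu(\theta)\bigr\rfloor,\qquad\theta\in\Theta.
\]
These last numbers are replaced by $0$ if $b\notin M$. The signature of a set of core bins is the sum of their signatures.

Every signature has $O(K\log K)$ integer entries, each at most $\poly(K)$. It splits into three monotone blocks: the profile, the entries with $\theta\le\tau/\kappa$, and the entries with $\theta>\tau/\kappa$.

\begin{lemma}\label{lem:dp}
In time $2^{O(K\log K\log\log K)}|\cI|^{O(1)}$ we can compute a list of admissible layouts such that, for every admissible layout, some listed layout has a signature at least $1-1/K$ times as large in every entry.
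\end{lemma}

\begin{proof}
Arrange the core bins as the leaves of a binary tree with $\Delta=\lceil\log|T|\rceil+1=O(\log K)$ levels, and put $\delta=1/(K\Delta)$. To \emph{trim} a nonnegative integer is to round it down to $0$ or to a number $\lceil(1+\delta)^r\rceil$ with $r\in\{0,1,\dots\}$. This loses a factor of at most $1+\delta$. There are $O(K\log^2K)$ trimmed numbers up to $\poly(K)$. As the blocks are monotone, the number of trimmed signatures is at most
\[
N=\binom{O(K\log^2K)}{O(K\log K)}^{3}=2^{O(K\log K\log\log K)}.
\]

At a leaf, list all admissible multisets of slots whose profile is already trimmed. There are at most $N$. Trimming a profile only enlarges the residual box, so it preserves admissibility and does not decrease the other entries of the signature. Thus the list at a leaf loses a factor of at most $1+\delta$.

At an internal node, combine every pair of partial layouts from the lists of its children. Compute the exact signatures of the combinations, and keep one combination for each trimmed signature. This loses another factor of at most $1+\delta$ in each entry. All lists have size at most $N$, and the total loss at the root is $(1+\delta)^{-\Delta}\ge1-1/K$.
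\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

\begin{algorithm}[h]
\caption{An EPTAS for arbitrary bins}\label{alg:eptas}
Round the instance (Lemma~\ref{lem:round}) and compute $\tau$, $T$, $U_0$ and $\cL$\;
\For{every $L\in\cL$, every $U_0\subseteq U\subseteq T$ with $|U|\le2K$, every choice of target boxes for $U$, and every $\Theta$ listed for $U$}{
Compute the layouts of Lemma~\ref{lem:dp}, using the grid of $L$\;
Turn each of them into a solution by Lemma~\ref{lem:extend}\;
}
Return the best solution found\;
\end{algorithm}

The loop has $2^{O(K\log K)}|\cI|^{O(1)}$ iterations. So Algorithm~\ref{alg:eptas} runs in time $2^{O(K\log K\log\log K)}|\cI|^{O(1)}$.

Consider the iteration that matches our fixed solution. Take the listed layout that Lemma~\ref{lem:dp} provides for the reference layout, and let $H$ and $\Phi$ be its profile and supply. Both layouts use only grid weights, so $H\ge(1-1/K)A$ at all indices. By \eqref{eq:supply}, the floors in the signature lose at most $|T|\mu(\theta)\le\Phi^*(\theta)/K$. Hence $\Phi\ge(1-1/K)^2\Phi^*$ on $\Theta$.

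Put $\gamma=1-5/K$. By Lemmas~\ref{lem:thresholds} and~\ref{lem:fluid}, the residual boxes of $M$ hold vectors that sum to $\gamma\langle X\rangle$. The residual box of each $b\in U$ holds $\gamma$ times the profile of the small items of $b$. Fill each of these boxes with the slots given by the floor of its vector. Add no slots to the other core bins; they are not wide, so each had fewer than $s$ items in our solution. In every bin outside the core, put slots equal in weight to its items in our solution.

\emph{The slots have a large profile.}
Let $\omega_{j^\circ}$ be the weight of the heaviest small item, with $j^\circ=d+1$ if there are no small items. In each core bin, the floors and the omitted items cost at most $s$ in each entry $j\ge j^\circ$, and nothing in the other entries. For $j\ge j^\circ$ we have $\langle S\rangle_j\ge P$, so the total cost is at most
\[
|T|s\le P/K\le\langle S\rangle_j/K.
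\]
Together with \eqref{eq:A}, this shows that all the slots, old and new, have profile at least
\[
(\gamma-2/K)\langle S\rangle=(1-7/K)\langle S\rangle.
\]
By Observation~\ref{obs:match}, they can be matched to items of value at least $(1-7/K)v(S)$.

\emph{The slots form an extension.}
New slots in the core have weight at most $\omega_{j^\circ}$. New slots outside the core have weight at most $\omega_t$. So we must check that $j^*\le\min\{t,j^\circ\}$. There is nothing to check if this minimum is $d+1$, and otherwise there are two cases.
\begin{itemize}
\item If $t\le j^\circ$, then \eqref{eq:A} gives $H_t\ge(1-1/K)s\ge Kd$.
\item If $j^\circ<t$, then all $P$ large items have weight at least $\omega_{j^\circ}>\tau$, so they lie in core bins. Now \eqref{eq:A} gives $H_{j^\circ}\ge(1-1/K)^2P\ge Kd$.
\end{itemize}

By Lemma~\ref{lem:extend}, the algorithm returns a solution of value at least $(1-2/K)(1-7/K)(1-6/K)\OPT$ for the rounded instance. With Lemma~\ref{lem:round}, its ratio for the original instance is at least $1-c/K$ for an absolute constant $c\geq 1$.

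Take $K=\max\{\lceil c/\eps\rceil,\lceil\sqrt{\log n}\,\rceil\}$. If the second term is the larger, then $2^{O(K\log K\log\log K)}=n^{O(1)}$. In both cases the running time is $2^{O(\eps^{-1}\log\eps^{-1}\log\log\eps^{-1})}\cdot|\cI|^{O(1)}$. The inequality $xy\le x^2+y^2$ gives the additive form stated in the theorem. \qed

\appendix
\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) We may take $c$ to be a positive integer. By~\cite{OAI}, it is NP-hard to distinguish bin packing instances that fit in $B$ bins from those that need more than $B+5c$ bins, even if all sizes exceed $1/6$. We may assume that $10c<B\le n\le5B$, as the other cases are easy. Take unit values, $k=5$, $m=B$ and $\eps=c/B$, so that $m=c/\eps$. In the first case, a $(1-\eps)$-approximate solution omits at most $\eps n\le5c$ items. In the second case, every solution omits more than $5c$ items, since the omitted items could be given one new bin each.

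(b) Under ETH, {\sc Partition} with $n$ numbers cannot be solved in time $2^{o(n)}|\cI|^{O(1)}$~\cite{JLL}. Take two bins, each with capacity half the total weight, together with unit values, $k=n$ and $\eps=1/(2n)$. A $(1-\eps)$-approximate solution packs all items if and only if a partition exists.

(c) Take $k=1$ and $m$ items of value $1$, so that $\OPT=m$. When $\ell$ bins remain, so do at least $\ell$ items, and an optimal LP solution puts weight $1$ on $\ell$ singletons. The expected number of distinct items among $q\le\ell$ samples from this solution is at most
\[
q-\binom q2\frac1\ell+\binom q3\frac1{\ell^2}\ \le\ q-\frac{q(q-1)}{3\ell}.
\]
Summing over $\ell=q,2q,\dots,m$ gives $\E[V]\le m-\frac{q-1}{3}\ln(m/q)$.
\end{proof}

\end{document}
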